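\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\CC}{\mathbb C}\newcommand{\ZZ}{\mathbb Z}\newcommand{\PP}{\mathbb P}
\newcommand{\sO}{\mathcal O}\newcommand{\gen}[1]{\langle #1\rangle}
\DeclareMathOperator{\Aut}{Aut}\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\SL}{SL}\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Sym}{Sym}\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\diag}{diag}
\newtheorem*{mt1}{Main Theorem 1}
\newtheorem*{mt2}{Main Theorem 2}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\numberwithin{equation}{section}

\begin{document}
\title[Quotients of divisors in Abelian threefolds]{Surfaces with $\chi=1$ covered by a divisor in an Abelian threefold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify all surfaces of general type with $p_g=q$ which are free quotients of an ample divisor in an Abelian threefold, with no restriction on the group, the threefold or the divisor. They have $K^2=6$ and form exactly $69$ irreducible connected components of the Gieseker moduli space: $17$ with $p_g=0$, $47$ with $p_g=1$, four with $p_g=2$ and one with $p_g=3$. This class of surfaces is closed under homotopy equivalence.
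\end{abstract}
\maketitle

\section*{Introduction}

This article belongs to the search for surfaces of general type with $\chi=1$, and to the study of their moduli spaces. One source of such surfaces is Inoue's description \cite{In} of the primary Burniat surfaces as free quotients of hypersurfaces in a product of three elliptic curves. Bauer and Catanese \cite{BC} developed it into the theory of Inoue type varieties, and Chan and Coughlan \cite{CC} found a similar description of the Kulikov surfaces.

Bauer, Catanese and Frapporti \cite{BCF} classified such quotients under three assumptions: the threefold is a product of elliptic curves, the hypersurface is pulled back from a symmetric Del Pezzo surface, and the group is $(\ZZ/2)^3$. Their families $\mathcal S_1,\dots,\mathcal S_{16}$ of generalized Burniat type surfaces lie in $14$ connected components of the moduli space, one of which consists of their Sicilian surfaces. Here we remove all three assumptions.

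\begin{definition}
An \emph{Abelian Inoue type surface} (AIT surface) is a surface $S$ with $\chi(\sO_S)=1$ which is the minimal resolution of a quotient $D/G$, where $D$ is an ample divisor with at most rational double points in an Abelian threefold, and $G$ is a finite group acting freely on $D$.
\end{definition}

One may assume that $G$ contains no translations; it is then called the \emph{holonomy group} of $S$.

\begin{mt1}\
\begin{enumerate}
\item AIT surfaces have $K^2=6$ and form exactly $69$ families. Of these, $17$ have $p_g=q=0$ (Table \ref{t0}), $47$ have $p_g=q=1$ (Table \ref{t1}), four have $p_g=q=2$ and one has $p_g=q=3$.
\item These families are pairwise distinct irreducible connected components of the Gieseker moduli space.
\item For $p_g=0$ the holonomy group is one of ten groups of prime power order. The two families with holonomy $\ZZ/7$ have $H_1(S,\ZZ)=(\ZZ/7)^2$, and one of them is a single rigid surface.
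\item For $p_g=1$ the genus of the Albanese fibre takes exactly the values $3,4,5,6,7$.
\end{enumerate}
\end{mt1}

\begin{mt2}
A compact complex surface homotopically equivalent to an AIT surface $S$ is an AIT surface, and lies in the family of $S$ or in that of its complex conjugate.
\end{mt2}

Seventeen of the $69$ components were known. They are $\mathcal S_1,\dots,\mathcal S_{10}$, the Sicilian and the Kulikov surfaces, the theta divisors, and the four components with $q=2$, due to Penegini--Polizzi \cite{PP} and to Alessandro--Catanese and Catanese--Sernesi \cite{AC,CS}. The other $52$ components, twelve with $p_g=0$ and forty with $p_g=1$, appear to be new. Some of them might contain earlier examples whose fundamental groups we do not know, such as those of \cite[Remark 6]{In} and \cite{MP}.

According to the recent preprint \cite{Sev}, a minimal surface of general type with birational Albanese morphism has $K^2\ge 6\chi+2q-6$, and for $q=3$ equality forces the image to have at most rational double points. Granting this, Main Theorem 1 classifies all minimal surfaces with $\chi=1$ and $K^2=6$ having a finite \'etale cover with birational Albanese morphism. We make no use of this remark.

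Singularities are controlled by an argument of Ein and Lazarsfeld \cite{EL}, and Main Theorem 2 follows the method of \cite{BC}. The use of Heisenberg representations for irregular surfaces goes back to \cite{BCF,AC}. We use the list of groups for Calabi--Yau quotients due to Oguiso and Sakurai \cite{OS}. Several of our group actions were studied, without the divisors, in \cite{OS,CD,GK}; we derive the normal forms that we need. No computer calculation is involved.

Section \ref{s1} contains the general tools. Sections \ref{s2}--\ref{s4} treat the regular surfaces, and Section \ref{s5} the irregular ones.

\section{Invariant divisors on Abelian threefolds}\label{s1}

Let $S$ be an AIT surface, with $D\subset A=V/\Lambda$. By Lefschetz' theorem $\pi_1(D)=\Lambda$, so $G$ acts on $A$. After dividing by the translations in $G$, taking linear parts embeds $G$ in $\GL(V)$. The group $\Gamma=\pi_1(S)$ is the crystallographic group of all lifts of $G$ to $V$. Let $L=\sO_A(D)$, and let $e$ be its alternating form on $\Lambda$. Adjunction gives $\chi(\sO_D)=\chi(L)=D^3/6$, hence
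\[ |G|=\chi(L),\qquad K_S^2=6,\qquad q(S)=\dim V^G .\]
Since $D$ meets every curve in $A$, we have:
\begin{itemize}
\item[(F)] an element $g\ne1$ with eigenvalue $1$ has no fixed point on $A$.
\end{itemize}
Any other $g\neq 1$ has $|\det(1-g)|^2$ fixed points, none on $D$. We linearize $L$ so that the equation $f$ of $D$ is invariant. Then each $g$ acts trivially on the fibres of $L$ over its fixed points. Irreducible divisors are understood to be reduced.

\begin{lemma}\label{rdp}
Let $Z\subset A$ be an irreducible ample divisor, with a resolution $\nu\colon\tilde Z\to Z$. If $\chi(\sO_{\tilde Z})\ge\chi(\sO_A(Z))$, then $Z$ has at most rational double points. This holds if a group of order $\chi(\sO_A(Z))$ acts freely on $Z$.
\end{lemma}
\begin{proof}
By \cite[Proposition 3.1]{EL} there is an exact sequence
\[0\to\sO_A\to\sO_A(Z)\otimes\mathcal J\to\nu_*\omega_{\tilde Z}\to0,\]
where the ideal $\mathcal J$ is trivial if and only if $Z$ is normal with rational singularities. For general $P\in\mathrm{Pic}^0(A)$, generic vanishing \cite{GL} gives
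\[h^0(\sO_A(Z)\otimes P\otimes\mathcal J)=\chi(\omega_{\tilde Z})\ge h^0(\sO_A(Z)\otimes P).\]
So the zero locus of $\mathcal J$ lies in a general translate of $Z$, and is empty. For the last claim, take $\nu$ equivariant. The quotient of $\tilde Z$ is of general type, so it has $\chi\ge1$.
\end{proof}

Thus, given an action satisfying (F) and a bundle with $\chi(L)=|G|$, every irreducible invariant member of $|L|$ which misses the fixed points yields an AIT surface.

\begin{lemma}\label{char}
In the representation ring of $G$,
\[H^0(L)=\CC[G]+1-V+\textstyle\bigwedge^2V-\bigwedge^3V .\]
If $G$ acts freely on $A$, then $H^0(L)=\CC[G]$. If $q(S)=0$, then $H^0(L)^G$ has dimension $1$ when $G\subset\SL(V)$, and dimension $2$ otherwise.
\end{lemma}
\begin{proof}
By the holomorphic Lefschetz formula, $g\neq1$ has trace $\det(1-g)$ on $H^0(L)$. If $p_g(S)=0$, then $(\bigwedge^2V)^G=0$.
\end{proof}

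\begin{lemma}\label{fix}
Let $h$ be an automorphism of $(A,L)$ which fixes the origin, has no eigenvalue $1$, and acts trivially on the fibres over its fixed points. Then $L$ is determined by $e$ and $h$. If $h\in G$, then moreover:
\begin{enumerate}
\item if $h=-1$, then $L$ is the square of a symmetric bundle, and $8$ divides $|G|$;
\item if $h^3=1$, then $e(\lambda,h\lambda)\in3\ZZ$ for all $\lambda\in\Lambda$;
\item if $h^2=-1$, then $e(\lambda,h\lambda)\in4\ZZ$ for all $\lambda\in\Lambda$, and $16$ divides $|G|$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $(H,\alpha)$ be the Appell--Humbert data of $L$, and write $\lambda=x-hx$. The hypothesis at the fixed point $x$ says that $\alpha(\lambda)\exp(\pi H(hx,\lambda)+\frac\pi2H(\lambda,\lambda))=1$, that is,
\[\alpha(\lambda)=\exp(\pi i\,e(x,hx)).\]
For $h=-1$ this gives $\alpha=1$, whence (1). In (2) we have $e(x,hx)=e(\lambda,h\lambda)/3$, and the claim follows from $\alpha(\lambda)\alpha(-\lambda)=1$.

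In (3) we have $e(x,hx)=e(\lambda,h\lambda)/2$, and $\alpha=1$ by (1). So the integral Hermitian form $\frac12(e(h\lambda,\mu)+ie(\lambda,\mu))$ on $\Lambda\cong\ZZ[i]^3$ has even diagonal. It is alternating modulo $1+i$, hence its determinant $\pm\chi(L)/8$ is even.
\end{proof}

The \emph{type} of $S$ is the isomorphism class of $(\Gamma,c)$, where $c\in H^2(\Gamma,\ZZ)=H^2_G(A,\ZZ)$ is the equivariant Chern class of $L$. A \emph{family} is the set of all AIT surfaces of one type.

\begin{proposition}\label{fam}
Two AIT surfaces lie in the same family if and only if their linearized triples $(A,G,L)$ are deformation equivalent. Each family is the image of a connected complex manifold of dimension
\[\dim(\Sym^2V)^G+\dim H^0(L)^G-1\]
under a holomorphic map with countable fibres.
\end{proposition}
\begin{proof}
Deformations preserve the type. Conversely, $\Gamma$ determines its real affine action by Bieberbach's theorem, and $c$ determines $e$. The invariant complex structures polarized by $e$ form the fixed locus of $G$ in the Siegel space, a connected manifold of dimension $\dim(\Sym^2V)^G$. The linearized bundle $L$ extends over it, by keeping its unitary multipliers constant. Two linearized bundles of class $c$ differ by a character in the identity component of $\mathrm{Hom}(\Gamma,U(1))$, hence by a translation in $V^G$.

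The invariant sections form a vector bundle. In its projectivization, the admissible divisors are the complement of a closed analytic subset. Finally, $S$ determines $(A,G,D)$.
\end{proof}

\subsection{Commutators}
Let $a,b$ be commuting automorphisms which preserve the isomorphism class of a line bundle $M$. The commutator of their lifts to $M$ is a scalar $[a,b]$. It is bimultiplicative, and it is trivial if $a$ and $b$ have a common fixed point. On the group $K(M)$ of translations preserving $M$ it is the Weil pairing. We use two standard facts (cf.\ \cite[Chapters 2 and 6]{BL}).
\begin{itemize}
\item[(C1)] Let $\rho$ be a linear automorphism with finite fixed group $\Phi$. The $\rho$-invariant bundles in an invariant numerical class form a torsor under $\mathrm{Hom}(\Phi,\CC^*)$. Twisting by a character multiplies $[\rho,\cdot\,]\colon\Phi\cap K(M)\to\CC^*$ by that character. So, if $\Phi\subset K(M)$, each character of $\Phi$ occurs for exactly one bundle.
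\item[(C2)] Let $M$ have degree $2$ on an elliptic curve $E$, and let $\iota$ be the involution of the pencil $|M|$. The automorphisms with linear part $\pm1$ preserving $M$ form $\gen\iota\times E[2]$, and the commutator form has radical $\gen\iota$. The branch points are a free orbit of $E[2]$ on $\PP^1=E/\iota$.
\end{itemize}
A \emph{rotation} is an automorphism of an elliptic curve which is not a translation. By \emph{monodromy} we mean that level structures with a given Weil pairing form a connected family. We put $\omega=\exp(2\pi i/3)$, $E(\omega)=\CC/\ZZ[\omega]$, $E(i)=\CC/\ZZ[i]$ and $t=\frac{1+i}2\in E(i)$.

\subsection{Product covers}
Suppose that $G$ permutes three orthogonal lines $V_j$, each of which is the fixed space of an element $s_j\in G$ of prime order $p$. Put $E_j=V_j/(\Lambda\cap V_j)$ and write $A=(E_1\times E_2\times E_3)/T$. Let $T_j$ be the projection of $T$ to $E_j$, and let $G'$ be the group of lifts of $G$ to the product. The bundle $L$ pulls back to $L_1\boxtimes L_2\boxtimes L_3$, of multidegree $n=(n_1,n_2,n_3)$, and
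\[n_1n_2n_3=|G'|=|G|\,|T|,\qquad T\cap E_j=0 .\]

\begin{lemma}\label{prod}
We have $T_j\subset E_j[p]$, and each lift of $s_j$ translates $E_j$ by a point of $E_j[p]\setminus T_j$. Hence $|T_j|\le p$ and $p\mid n_j$. If $T\neq0$, then $\dim_{\mathbb F_p}T$ is less than the number of nonzero $T_j$.
\end{lemma}
\begin{proof}
Let a lift translate $E_j$ by $a$. It rotates the other two factors, so $a\ne0$ by (F), and its $p$-th power lies in $T\cap E_j=0$. The other lifts give all points of $a+T_j$. The last claim follows from $T\cap E_j=0$.
\end{proof}

\begin{lemma}\label{irr}\
\begin{enumerate}
\item Let $x_0,x_1$ be sections of $L_1$ with simple and disjoint zeros, and similarly $y_0,y_1$ of $L_2$ and $w_0,w_1$ of $L_3$. Then $x_0y_0w_0+x_1y_1w_1=0$ is irreducible.
\item Assume that, for each $\delta\ge2$ with $\delta^3\mid\chi(L)$, the bundle $L$ has degree $\delta$ on some elliptic curve in $A$. Then $L$ is not numerically a proper multiple of an irreducible divisor. Hence the general member of any pencil in $|L|$ without fixed component is irreducible.
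\end{enumerate}
\end{lemma}
\begin{proof}
(1) The divisor is smooth wherever one of the six sections vanishes. Elsewhere a singular point is critical for all three ratios. So the divisor is normal, and it is connected.

(2) Suppose an ample divisor has degree $1$ on an elliptic curve $E$, with orthogonal complement $B$. Its pull-back to $E\times B$ contains a fibre $\{pt\}\times B$, so it is reducible. The last claim follows from Bertini's theorem.
\end{proof}

\section{The holonomy group of a regular surface}\label{s2}

In Sections \ref{s2}--\ref{s4} we assume $q(S)=0$. By \cite[Theorem 0.1]{OS}, a group in $\SL(V)$ without invariant vectors which acts freely on $A$ is $(\ZZ/2)^2$ or the dihedral group $D_4$ of order $8$.

\begin{proposition}\label{pgroup}
If $G$ acts freely on $A$, then $G\subset\SL(V)$ is $(\ZZ/2)^2$ or $D_4$. Otherwise $G$ is a $2$-group containing $-1$, or a $3$-group, or $\ZZ/7$.
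\end{proposition}
\begin{proof}
In the free case $\chi(\sO_{A/G})=0$ and $V^G=0$ force $G\subset\SL(V)$. Otherwise some $h\in G$ of prime order $p$ has fixed points. Then $p\in\{2,3,7\}$ and $|\Fix(h)|$ is a power of $p$.

No involution $r$ inverts an element $k$ of odd prime order. Indeed, $k$ would have eigenvalues $1,\omega,\omega^2$. If $r$ is trivial on $V^k$, then $r$ and $k$ translate $A/\im(k-1)$. Being a commutator, $k$ acts trivially there, contradicting (F). If $r=-1$ on $V^k$, then $\gen{r,k}\cong\mathfrak S_3$ lies in $\SL(V)$ and acts freely, contradicting \cite{OS}. By the Baer--Suzuki theorem, all involutions therefore lie in the largest normal $2$-subgroup $O_2(G)$.

Let $|G|$ be even. If $-1$ were the only involution, a Sylow $2$-subgroup would act faithfully on a line. By Lemma \ref{fix} it would contain $g$ with $g^4=-1$, which is impossible on a lattice of rank $6$. So $O_2(G)$ contains a non-scalar involution. So does its centre: if $O_2(G)$ is not Abelian, take a central involution in its commutator subgroup.

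Let $N$ be generated by the central involutions of $O_2(G)$. An element of odd prime order without eigenvalue $1$ cannot permute three lines cyclically. So it preserves the eigenspaces of $N$, and commutes with $N$. As it has an odd number of fixed points, $N$ fixes one of them, contradicting (F). Hence $h=-1$. Any element of odd prime order would fix one of the $64$ points of $\Fix(h)$, which we have just excluded. Thus $G$ is a $2$-group.

Let $|G|$ be odd. Primitive finite subgroups of $\GL_3(\CC)$ have even order (Blichfeldt), so $G$ has an Abelian normal subgroup of index $1$ or $3$. Since $G\subset\GL_6(\ZZ)$, its order divides $3^4\cdot5\cdot7$. An element of order $5$ would be central and would fix a point of $\Fix(h)$, although it has eigenvalue $1$.

Finally, suppose that $21$ divides $|G|$. An element of order $3$ permutes the seven fixed points of the normal subgroup $\ZZ/7$, so it has a fixed point. It does not centralize $\ZZ/7$, since $\omega\notin\mathbb Q(\zeta_7)$. So it permutes three lines cyclically and has eigenvalue $1$, contradicting (F).
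\end{proof}

\section{Regular surfaces with holonomy of even order}\label{s3}

If $G$ acts freely, then $H^0(L_1\boxtimes L_2\boxtimes L_3)$ is the regular representation of $G'$. So, in any decomposition into $G'$-stable subspaces, $f$ lies in one summand. In particular no $H^0(L_j)$ is a sum of $G'$-stable lines, since $f$ would then factor.

\subsection{The group $(\ZZ/2)^2$}\label{klein}
\begin{proposition}
There are three families with $G=(\ZZ/2)^2$.
\end{proposition}
\begin{proof}
By Lemma \ref{prod}, $G'$ is elementary Abelian, and either $|T|=2$, $n=(2,2,2)$, or $|T|=4$, $n=(2,2,4)$. In additive notation, let $\chi_j$ be the character of $V_j$ and $\beta_j$ the commutator form of $G'$ on $L_j$. Then $\sum\beta_j=0$, and $\beta_j\ne0$ by the remark above.

Let $|T|=2$. The radical of $\beta_j$ has a generator $k_j$, and $\sum k_j=0$. By (C2), $\chi_j$ and $k_j$ determine the action on $(E_j,L_j)$ up to deformation. By (F), $k_j$ does not lie over $s_j$. So, up to renumbering, the $k_j$ lie over $(s_2,s_3,s_1)$ or over $(s_3,s_3,0)$, and in each case they are unique up to $\Aut(G')$. Let $G'_j$ be the image of $G'$ in $\Aut(E_j)$. Then $\prod G'_j$ permutes the linearizations transitively, as the three radicals have trivial intersection. So there are at most two families, and $\mathcal S_3$, $\mathcal S_4$ of \cite{BCF} realize them.

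Let $|T|=4$. Now $G'_j=\gen{-1,E_j[2]}$. Its dual is spanned by $\chi_1,\chi_2$ and a third form $v_j$, and we may arrange $\sum v_j=0$. Write $\beta_j=\psi_j\wedge v_j+c_j\,\chi_1\wedge\chi_2$ with $\psi_j\in\gen{\chi_1,\chi_2}$. Then $\sum\beta_j=0$ means that all $\psi_j$ are equal and $\sum c_j=0$. The form $\beta_j$ is nonzero on $E_j[2]=\ker\chi_j$ exactly for $j=1,2$, so $\psi_j=\chi_3$. Adding $\chi_1$ to two of the $v_j$ if necessary, we get $\beta_j=\chi_3\wedge v_j$. By (C1), these data exist and are unique up to deformation.

The group $\prod G'_j$ changes the character of $f$ by any element of $\gen{\chi_3,v_1,v_2}$. The common kernel of these forms acts trivially on $|L_1|$ and $|L_2|$, and by a translation $a$ on $E_3$. So it only remains to choose the eigenspace $U\subset H^0(L_3)$ of $a$ such that $f\in H^0(L_1)\otimes H^0(L_2)\otimes U$. This $U$ comes from a pencil of degree $2$ on $E_3/\gen a$, with involution $z\mapsto\delta-z$. By (C2), $\beta_3\ne0$ means $2\delta=a$ in $E_3$. The monodromy fixing $E_3[2]$ permutes these points $\delta$ transitively, so there is one deformation class.

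In eigenbases of $\ker\chi_3$ we have $f=x_0y_0w_0+x_1y_1w_1$. This is irreducible by (C2) and Lemma \ref{irr}.
\end{proof}

\subsection{The group $D_4$}
\begin{proposition}
There are three families with $G=D_4$.
\end{proposition}
\begin{proof}
Apply Lemma \ref{prod} to one of the two Klein subgroups. We may assume $E_1=E_2=E$, and that the generators of $G$ lift to
\[r(z)=(z_2,-z_1,z_3+\kappa),\qquad s(z)=(z_1+a,-z_2+b,-z_3),\]
where $\kappa$ has order $4$ and $a\in E[2]\setminus T_1$. The element $(rs)^2\in T$ is the translation by $(a+b,-a-b,0)$, and $rs$ has a fixed point if $a+b=0$. Applying this to every choice of the lift $s$ gives $T=\gen\tau$, with $\tau=(u,u,0)$ and $u=a+b\neq0$. So $a,b$ is a basis of $E[2]$ and $n=(2,2,4)$. Conversely, this action is free.

Invariance under $r$ gives $L_1=L_2=\sO([0]+[\varepsilon])$ with $\varepsilon\in E[2]$. On $\PP^1\times\PP^1$ the element $r$ acts by $(x,y)\mapsto(y,\varepsilon x)$, and $s$ acts by $(a,b+\varepsilon)$. Since $\tau$ is trivial on $E_3$, we need $1=[\tau,s]=[u,\varepsilon]$. Thus $\varepsilon\in\{0,u\}$.

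For $v\in E[2]$ let $f_v$ be the equation of the graph of $v$ in $\PP^1\times\PP^1$. The eigenspaces of $\tau$ are $U=\gen{f_v,f_{v+u}}$, and $r^2$ is scalar on them. Hence $f\in U\otimes U'$, where $U'\subset H^0(L_3)$ is an eigenspace of $2\kappa$. Since $f$ does not factor, $r$ and $s$ anticommute on $U$, and then also on $U'$.
\begin{itemize}
\item If $\varepsilon=0$, then $s$ exchanges the lines of $f_v$ and $f_{v+u}$, while $r$ swaps $x$ and $y$. Only $f_0$ is antisymmetric, so $U=\gen{f_0,f_u}$.
\item If $\varepsilon=u$, then $r$ exchanges the two lines, and $s$ has opposite eigenvalues on them. Both choices of $U$ work. They differ, since the fixed points of $r$ on $E\times E$ are base points of $U$ only for $U=\gen{f_0,f_u}$.
\end{itemize}

The pencil $U'$ comes from an involution $z\mapsto\delta-z$ of $E_3/\gen{2\kappa}$, with $2\delta\in\gen{2\kappa}$ and $\delta\notin\gen\kappa$. Passing to the other Klein subgroup replaces $\delta$ by $\delta-\kappa$. So exactly one Klein subgroup gives $2\delta=0$; we choose it, and then $U'$ is unique.

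The translations $(0,u,0)$ and $(a,a,0)$ commute with $G$ and anticommute on $U$, so they permute the four eigenlines in $U\otimes U'$ transitively. We thus get exactly three deformation classes. In eigenbases of $u$ we have $U=\gen{x_0y_0,x_1y_1}$, and $G'$ permutes these two lines. So (C2) and Lemma \ref{irr} again show that $f$ is irreducible.
\end{proof}

\subsection{Groups containing $-1$}
Choose the origin fixed by $\sigma=-1\in G$. Then all translation parts lie in $A[2]$.

\begin{lemma}
$G$ is one of the following: $\mu_2^3$; $\gen{i,\mu_2^3}$; $\gen{\sigma,\diag(1,-1,i)}$; or $\gen{\mu_2^3,g}\cong(\ZZ/2)^2\rtimes\ZZ/4$, where $g(z)=(z_2,-z_1,iz_3)$.
\end{lemma}
\begin{proof}
Let $\gamma$ have order $4$, with $\gamma^2\ne\sigma$. By (F), $\gamma^2$ is nontrivial on $A/\im(\gamma^2-1)$, so the linear part of $\gamma$ there is not $\pm1$. Hence $\gamma$ has eigenvalues $1,-1,\pm i$. Rationality of the characteristic polynomial on $\Lambda$ now excludes elements of order $8$.

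Let $G$ be Abelian. If it contains $\diag(1,-1,i)$, it contains neither $\diag(1,-1,1)$ nor a square root of $\diag(-1,-1,1)$. So it is the third group. Otherwise all squares lie in $\gen\sigma$, and Lemma \ref{fix} leaves the first two groups.

Let $G$ be non-Abelian. Then $V=W\oplus V_3$ with $W$ irreducible, and $s=\diag(-1,-1,1)\in[G,G]$. The kernel $N$ of the action on $V_3$ acts by $2$-torsion translations on the elliptic curve $V/(W+\Lambda)$. This action is faithful: its kernel is normal in $G$, so if nontrivial it would contain $s$, against (F). As $G/N\subset\mu_4$ is cyclic, $N$ is not central. Thus $N\cong(\ZZ/2)^2$ and $G\ne N\times\gen\sigma$, which gives the last group.
\end{proof}

\begin{proposition}
These four groups give respectively $2$, $0$, $1$ and $2$ families.
\end{proposition}
\begin{proof}
Write $L=M^2$. If $G\supset\mu_2^3$, then $\prod(n_j/2)=\chi(M)|T|$, and $n_j/2$ is even when $T_j\ne0$. By Lemma \ref{prod}, if $|G|=8$ then $T=0$ and $n=(2,2,2)$. If $|G|=16$, then up to order
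\begin{equation}\label{sixteen}
(|T|,n)=(1,(2,2,4)),\quad(2,(4,4,2))\quad\text{or}\quad(4,(4,4,4)).
\end{equation}
The Jacobi theta functions embed $E(i)$ by $|4[0]|$ as
\[w_0^2=w_1^2+w_2^2,\qquad w_3^2=w_1^2-w_2^2 .\]
The maps $-z$, $t-z$, $z+\frac12$, $z+\frac i2$ change the signs of $w_3$, of $w_0$, of $(w_2,w_3)$, of $(w_1,w_3)$ respectively. Multiplication by $i$ acts as $(w_0,w_2,w_1,iw_3)$.

\emph{Case $G=\mu_2^3$.} The translation parts are homomorphisms $\varphi_j\colon G/\gen\sigma\to E_j[2]$. Condition (F) says that $\varphi_j(s_j)\ne0$, and that $\varphi_k(s_j)\neq0$ for some $k\ne j$. By (C2), $[s_1,s_2]=1$ means that an even number of the $\varphi_j$ are injective. So, up to renumbering, either $\ker\varphi_j=\gen{s_{j+1}}$ for all $j$, or $\ker\varphi_1=\gen{s_2}$ and $\varphi_2,\varphi_3$ are injective. Translations in $A[2]$ permute transitively the four linearizations in which $\sigma$ acts trivially at its fixed points. So there are at most two families, and $\mathcal S_1$, $\mathcal S_2$ of \cite{BCF} realize them.

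\emph{Case $G=\gen{i,\mu_2^3}$.} Take the origin fixed by a lift of $i$. Lemma \ref{fix} gives $4\mid n_j$. So $L_j=\sO(4[0])$, and $T$ consists of the even vectors of $\gen t^3$. Use the above coordinates $x_k,y_k,w_k$ on the three factors.

As $f$ is nonzero at all fixed points, it is invariant under $i$ and under the sign changes of $(x_3,y_3,w_3)$, $(x_0,y_0,w_3)$, $(x_0,y_3,w_0)$ and $(x_3,y_0,w_0)$. Hence $f=\lambda x_0y_0w_0+f'$, where $f'$ involves only the indices $1,2$. A lift of $s_j$ commutes with $i$ modulo $T$. So its translation part has exactly two entries in $E(i)[2]\setminus\gen t$, one of them the $j$-th. These lifts thus induce all even sign changes of $(x_1/x_2,y_1/y_2,w_1/w_2)$. Therefore $f'$ is a multiple of the sum of two complementary monomials.

At the fixed points $x_0=y_0=w_3=0$ the three ratios take all values $(\pm i,\pm i,\pm1)$. So $f$ vanishes at one of them, a contradiction.

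\emph{Case $G=\gen{\mu_2^3,g}$.} Here $n_1=n_2$, and $4\mid n_3$ by Lemma \ref{fix}. If $|T|=4$, a vector $\lambda$ lifting an element $(*,0,t)\in T$ has $e(\lambda,g\lambda)\equiv2\bmod4$, against the same lemma. By \eqref{sixteen}, $A=E\times E\times E(i)$ and $n=(2,2,4)$. With $g$ linear, $G$ is generated by $g$ and
\[r(z)=(-z_1+a,z_2+b,z_3+b'),\qquad a,b\in E[2],\quad b'\in E(i)[2].\]
Then $r'=grg^{-1}$ is $(z_1+b,-z_2+a,z_3+ib')$. It suffices to check (F) on involutions, where it reads $a\ne0$, $a\ne b$, $b'\notin\gen t$. So we may take $b'=\frac12$, and there are two deformation classes of actions: $b=0$ and $b\notin\gen a$.

The elements $r,r'$ act on $H^0(L_1\boxtimes L_2)$ as commuting involutions, with a joint eigenbasis $f_{\pm\pm}$. The swap $g$ exchanges $f_{+-}$ and $f_{-+}$; having trace $2$, it fixes $f_{++}$ and $f_{--}$. The equation $f$ is $g$-invariant, and $r,r'$ act on it by the same sign. A translation $(v,v,0)$ with $[v,a+b]=-1$ commutes with $G$ and changes this sign. So we may assume
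\[f\in\gen{f_{++}w_0,\ f_{+-}w_1+f_{-+}w_2}.\]
This pencil has no fixed component, so its general member is irreducible by Lemma \ref{irr}.

All fixed points lie in $A[2]$, where $w_0\neq0$. If $b=0$, then $f_{++}=x_+y_+$, where $x_\pm,y_\pm$ are the eigenvectors of the translation $a$; these do not vanish on $E[2]$. If $b\ne0$, then $f_{++}=0$ is the graph of a projectivity which conjugates $a$ to $b$ and $b$ to $a$. If it sends one branch point to a branch point, it preserves the set of all four, which is impossible for general $E$. So both families exist.

\emph{Case $G=\gen{\sigma,\gamma}$, with $\gamma$ of linear part $\diag(1,-1,i)$.} Now $M$ is principal. Let $B$ be the complement of $E_3$, so that $B\cap E_3=E_3[m]$ with $m=M\cdot E_3$. The argument of Lemma \ref{prod}, applied to $\sigma\gamma^2$, gives $m=1$. Thus $A=B\times E(i)$.

Since $\gamma^2$ acts freely, the linear part of $\gamma$ is nontrivial on $B[2]$. So its two eigencurves in $B$ are glued along their full $2$-torsion, and $B$ deforms to $E\times E$ with the swap. There (F) gives the unique normal form
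\[\gamma(z)=(z_2,z_1+a,iz_3+\tfrac i2),\qquad 0\neq a\in E[2].\]
This is $gr$ in the previous case, with $b=0$.

Let $w_\pm\in H^0(E(i),2[0])$ be the eigenvectors of $t$. Their $\gamma$-eigenvalues have ratio $\pm i$. Hence the four eigenspaces of $\gamma$ on $H^0(L)$ are pencils
\[\gen{x_\epsilon y_\epsilon w_\delta,\ (x_+y_-\pm ix_-y_+)w_{-\delta}},\qquad\epsilon,\delta\in\{+,-\}.\]
The maps $g$ and $(v,v,0)$, with $v\in E[2]\setminus\gen a$, normalize $G$ and change $\delta$ and $\epsilon$ respectively. So the four linearizations are equivalent. The first generator does not vanish on $A[2]$, and Lemma \ref{irr} applies.
\end{proof}

\section{Regular surfaces with holonomy of odd order}\label{s4}

Any bundle of degree $3$ embeds $E(\omega)$ as the cubic $x_0^3+x_1^3+x_2^3=0$. Its projective automorphisms of $3$-power order are the monomial matrices with nonzero entries in $\mu_3$ and even permutation. The linear part of such a map is its determinant. Let $\rho_k$ multiply $x_k$ by $\omega$. The matrix $\tau=\diag(1,\omega,\omega^2)$ generates the translations fixed by $\omega$, and only the diagonal matrices commute with it.

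On $E(\omega)^3$, with coordinates $x,y,w$, consider the pencil (cf.\ \cite{CC})
\[\mathcal K=\gen{x_1y_1w_1,\ x_2y_2w_2}.\]
Its general member is irreducible by Lemma \ref{irr}, and misses the fixed points of $(\rho_k,\rho_k,\rho_k)$ for $k=0,1,2$.

\subsection{Cyclic groups}
\begin{proposition}
There are two families with $G=\ZZ/7$, one with $G=\ZZ/9$, and none with $G=\ZZ/3$.
\end{proposition}
\begin{proof}
For $G=\ZZ/3$ we have $V=3\chi$ or $V=2\chi+\bar\chi$. In both cases Lemma \ref{char} gives $\chi$ the multiplicity $-2$.

Let $G=\gen g$ have order $m=7$ or $9$. Then $\Lambda\cong\ZZ[\zeta]$ with $\zeta=\zeta_m$, and $e(x,y)=\mathrm{Tr}(\xi x\bar y)$ with $\xi$ purely imaginary. Up to the choice of $g$, the eigenvalues on $V$ have exponents $\{1,2,4\}$ or $\{1,2,3\}$ for $m=7$, and $\{1,2,4\}$ or $\{1,4,7\}$ for $m=9$.

The different of $\mathbb Q(\zeta)$ has a purely imaginary generator. The real subfield has units of all signatures, and its totally positive units are squares. So each $A$ has an invariant principal polarization $\Theta$. As $\pi=1-\zeta$ is the only prime over $m$, it also has, up to automorphisms, a unique invariant polarization with $\chi=m$. This is $\phi^*\Theta$, with $\phi=\pi$ for $m=7$ and $\phi=\pi^2$ for $m=9$. Choose the bundle $\Theta$ invariant. Since $\phi$ maps $\Fix(g)$ to $0$, Lemma \ref{fix} gives $L=\phi^*\Theta$. So each set of exponents gives at most one family.

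Let $m=7$. As $\Lambda\otimes\mathbb Q$ is irreducible, $\Theta$ is indecomposable. So $A$ is the Jacobian of a curve of genus $3$ with an automorphism of order $7$, which has three fixed points. The theta divisor $W_2\subset\mathrm{Pic}^2$ therefore contains at most six of the seven fixed points of $g$. Take as origin a fixed point outside $W_2$. Then $\pi^{-1}(W_2)$ is invariant, normal and connected, and it misses $\Fix(g)=\ker\pi$. Both families exist.

Let $m=9$. The exponents $\{1,4,7\}$ are realized by the pencil $\mathcal K$ on $E(\omega)^3/\gen{(\tau,\tau,\tau)}$, with the automorphism
\begin{equation}\label{nine}
\eta(x,y,w)=(y,w,\rho_0x).
\end{equation}
For the exponents $\{1,2,4\}$, Lemma \ref{char} gives $H^0(L)=2+2\chi^3+2\chi^6+2\chi^5+\chi^8$. On the other hand, $H^0(L)$ is a sum of nine lines indexed by the characters of $\ker\pi^2$. The six characters which are nontrivial on $\ker\pi$ form two $g$-orbits, each a coset of the characters trivial on $\ker\pi$. Each orbit must contribute $1+\chi^3+\chi^6$, so the invariant sections are spanned by two orbit sums.

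At a point $y\in\ker\pi^2\setminus\ker\pi$, an orbit sum is a multiple of $\sum\psi(y)=0$, where $\psi$ runs through the orbit. But $y$ is fixed by $g^3$, a contradiction.
\end{proof}

\subsection{Non-cyclic $3$-groups}
\begin{proposition}
The non-cyclic $3$-groups which occur are $(\ZZ/3)^2$, $(\ZZ/3)^3$ and $\ZZ/9\rtimes\ZZ/3$. Each gives one family.
\end{proposition}
\begin{proof}
An element of order $9$ has cyclic centralizer, so an Abelian $G$ is $(\ZZ/3)^2$ or $\mu_3^3$. For $(\ZZ/3)^2$ the three characters of $V$ have distinct kernels, since $V=2\chi+\psi$ and $V=\chi+\bar\chi+\psi$ give a negative multiplicity in Lemma \ref{char}. A non-Abelian $G$ has a normal subgroup $N\cong(\ZZ/3)^2$, and permutes its three eigenlines cyclically. Then $N=\mu_3^3\cap\SL(V)$, and the diagonal subgroup of $G$, of index $3$, is $N$ or $\mu_3^3$.

So Lemma \ref{prod} always applies, and $T_j\subset\gen\tau$. Let $h\in G$ have linear part $\diag(\omega^{\epsilon_j})$ with $\epsilon_j=\pm1$. Lemma \ref{fix} gives
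\begin{equation}\label{iso}
\textstyle\sum_j\epsilon_j\frac{n_j}3\,t_j^2\equiv0\pmod 3\qquad\text{for all }(\tau^{t_1},\tau^{t_2},\tau^{t_3})\in T .
\end{equation}

\emph{Case $G\supset\mu_3^3$.} Let $r_j$ lift the element acting by $\omega$ on $V_j$ alone. For $\{j,k,l\}=\{1,2,3\}$, the elements $r_k,r_l$ translate $E_j/T_j$ within the fixed group of $\omega$, which has order $3$. Both $r_kr_l$ and $r_kr_l^{-1}$ act nontrivially there. So exactly one of $r_k,r_l$ does.

If $|G|=81$, the $n_j$ are equal, so $|T|=9$ and all $T_j\ne0$. By the cyclic symmetry we may assume that $r_1$ acts nontrivially on $E_2/T_2$, and $r_2$ trivially on $E_1/T_1$. Their commutator is then a nonzero element of $T\cap E_2$, which is absurd.

If $|G|=27$, take all $\epsilon_j=1$. Since $\prod(n_j/3)=|T|$, at most $\dim T$ of the $n_j$ are divisible by $9$. If $T\ne0$, at least one is, and \eqref{iso} shows that $T$ is supported on these factors. This contradicts Lemma \ref{prod}. So $T=0$ and $n=(3,3,3)$. By (F), each $r_j$ translates some other factor. Up to signs and order, $r_j$ therefore acts as $\rho_0\tau^{-1}$ on $E_j$ and as $\tau$ on $E_{j+1}$. The linearized bundle is unique, by Lemma \ref{fix} and because elements with fixed points generate $G$. It is realized by $\mathcal K$, which gives the Kulikov surfaces.

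\emph{Case $G$ non-Abelian of order $27$.} Here $n_1^3=27|T|$, so $T=0$ and $n=(3,3,3)$. An element of order $3$ permuting the factors would violate (F). So $G$ contains an element of the form \eqref{nine}, and $h=\eta^3=(\rho_0,\rho_0,\rho_0)$. The element $g$ with linear part $\diag(1,\omega,\omega^2)$ commutes with $h$ and satisfies $\eta g\eta^{-1}=gh$. With (F) this forces $g=(\tau,\rho_0\tau,\rho_0^2\tau)$, up to conjugation by $-1$. Again the linearized bundle is unique, and $\mathcal K$ realizes it.

\emph{Case $G=(\ZZ/3)^2$.} Here $h$ is unique up to inversion. If $|T|=9$, then $n=(3,3,9)$ and $T$ contains an element $(\tau,1,*)$, against \eqref{iso}. So $|T|=3$ and $n=(3,3,3)$.

A lift of $h$ acts trivially on the fibres over its fixed points. So it commutes with $\tau$ on each $L_j$, and is diagonal. By \eqref{iso}, after renumbering and possibly inverting $h$, its three lifts are
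\[\text{(a) }\ (\rho_k,\rho_k,\rho_k)\qquad\text{or}\qquad\text{(b) }\ (\rho_k,\rho_k^{-1},\rho_0),\qquad k=0,1,2.\]
The equation $f$ is invariant under these matrices.

In case (a), $f$ is a combination of the $u_k=x_ky_kw_k$, and $G\subset\SL(V)$. By Lemma \ref{prod}, a lift of $s_1$ permutes the $u_k$ cyclically, with factors in $\mu_3$ whose product is $1$. So the coefficients of $f$ lie in $\mu_3$, up to a scalar. At the fixed points $x_0=y_0=w_0=0$ the ratio $u_1/u_2$ takes all values in $-\mu_3$. Thus $f$ vanishes at one of them, a contradiction.

In case (b), $f$ is a combination of the $u_kw_1$ and $u_kw_2$, where $u_k=x_ky_k$. A lift $g$ of $\diag(\omega,\omega,1)\in G$ acts on $E_3$ by $\tau^{\pm1}$. It permutes the lifts of $h$, so it permutes the $x_k$ and the $y_k$ by the same $3$-cycle. After a monomial change of coordinates, $g=(\gamma,\gamma,\tau)$ with $\gamma(x)=(x_1:x_2:\omega x_0)$. This action satisfies (F). The eigenspaces of $g$ are the pencils
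\[\gen{f_\nu w_1,\ f_{\omega\nu}w_2},\qquad f_\nu=u_0+\nu u_1+\nu^2u_2,\quad\nu^3=\omega,\]
and $(\tau,1,1)$ permutes them transitively.

At a fixed point $x_k=y_k=w_0=0$, the section $f_\nu$ is a sum of two terms whose ratio is a root of unity of odd order. So it is nonzero. The $u_k$ define a finite map to $\PP^2$, so the pencil has no fixed component, and Lemma \ref{irr} applies.
\end{proof}

\section{Irregular surfaces}\label{s5}

If $q(S)>0$, then $G$ acts freely on $A$ by (F). For $q=3$ it is trivial, and we get the family of theta divisors.

In general write $V=V^G\oplus W$ and $A_0=V^G/(\Lambda\cap V^G)$. The group $\Gamma$ translates $V^G$ by a lattice $\Pi$. The kernel $\Gamma_0$ of $\Gamma\to\Pi$ acts freely on $W$; put $F=W/\Gamma_0$. Then
\[A/G=(A_0\times F)/Q,\qquad Q=\Pi/(\Lambda\cap V^G),\]
and $Q$ acts faithfully on both factors. The bundle $L$ gives $L_0\boxtimes M$ on $A_0\times F$, and $H^0(L_0)\otimes H^0(M)=\CC[Q]$.

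Nonzero translations have trace $0$ on $H^0(L_0)$. So this space contains every irreducible projective representation of $Q$ with its multiplier. Hence \emph{$H^0(M)$ is irreducible}. Put $d=h^0(M)$. Since $D$ is irreducible, $|M|$ has no fixed component; in particular $d\ge2$. Translations of $A_0$ act transitively on the choices of $L_0$, in a given numerical class, and of the linearization.

\subsection{Surfaces with $q=2$}
\begin{proposition}
There are four families with $q=2$.
\end{proposition}
\begin{proof}
Here $F$ is an elliptic curve, and $Q\subset\Aut(F)$ is Abelian, non-cyclic and contains a rotation. So $Q$ is $(\ZZ/2)^2$, $(\ZZ/2)^3$, $\ZZ/4\times\ZZ/2$ or $(\ZZ/3)^2$, with $d=2,2,2,3$. In each case $(F,M,Q)$ is unique up to deformation, by (C1) and (C2).

Since $Q\subset K(L_0)$ and $\chi(L_0)=|Q|/d$, the type of $L_0$ is $(1,2)$, $(2,2)$, $(1,4)$ or $(1,3)$ respectively. The embeddings $Q\to K(L_0)$ with the required commutator form are a single orbit of the symplectic group. So they are equivalent by monodromy.

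Let $R$ be the radical of the commutator form. The fibres of the divisor over $F$ are pulled back from curves of type $(1,d)$ on $A_0/R$. For very general $A_0$ the general fibre is irreducible: for $d=2$ the curve on $A_0/R$ is smooth, and for $d=3$ we have $R=0$ and its class generates the N\'eron--Severi group. As $|M|$ is free, no component lies over a point of $F$. So the divisor is irreducible.
\end{proof}

The dimensions are $4,4,3,3$ and the Albanese degree is $d$. The first three families are therefore the three components of \cite{PP}. The last one is given by the construction of \cite{AC,CS}.

\subsection{Surfaces with $q=1$: reduction to the fibre}
Now $F$ is an Abelian or a bielliptic surface, and $\Pi\cong\ZZ^2$. The Albanese fibres of $S$ lie in $|M|$, so they have genus $d+1$.

\begin{proposition}\label{red}
The families with $q=1$ correspond bijectively to the deformation classes, modulo $\SL_2(\ZZ)$, of actions of $\ZZ^2$ on a polarized Abelian or bielliptic surface $(F,M)$ such that:
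\begin{enumerate}
\item no nonzero holomorphic $1$-form is invariant;
\item the two generators have commutator $\exp(2\pi i/d)$, where $d=h^0(M)$;
\item for the general member, $|M|$ has no fixed component.
\end{enumerate}
\end{proposition}
\begin{proof}
On a $Q$-invariant bundle of degree $\nu$ on $A_0$, a suitably oriented basis of $\Pi$ has commutator $\exp(-2\pi i\nu/|Q|)$. As $\deg L_0=|Q|/d$, condition (2) says exactly that $L_0\boxtimes M$ can be linearized. So the data determine $(A,G,L)$ up to deformation, and conversely.

It remains to show that (3) implies irreducibility for very general $A_0$. Let $B=W/(\Lambda\cap W)$. Let $Z$ be a component of the pull-back of $D$ to $A_0\times B$, of degree $\nu>0$ on $A_0$. Suppose that its stabilizer meets $\mathrm{Gal}(B/F)$ in a subgroup $H$ of index $r$, and has image $Q'$ in $Q$. Summing degrees over the orbit of $Z$ gives $\nu/|Q'|\le1/(rd)$.

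The divisor $Z$ descends to a $Q'$-invariant divisor on $A_0\times B/H$, in a product class $N_0\boxtimes N$. Some commutator of $Q'$ on $N_0$, hence on $N$, has order at least $rd$. So $h^0(N)\ge rd=h^0(B/H,M)$, and (3) gives $N=M$. Any further component would then be a fibre $\{pt\}\times B$, for which $\nu>0$ but $N\ne M$. So there is none.
\end{proof}

If $Q\cong\ZZ/m\times\ZZ/d$ with $d\mid m$, all generating pairs of $Q$ satisfying (2) are equivalent under $\SL_2(\ZZ)$. It then suffices to classify the triples $(F,M,Q)$.

\subsection{Abelian fibres with cyclic holonomy}
\begin{proposition}\label{cyc}
There are $17$ families with $F$ Abelian and $G$ cyclic.
\end{proposition}
\begin{proof}
Let $g\in Q$ lift a generator of $G=\ZZ/m$, and take the origin fixed by $g$. The translations in $Q$ lie in $F^g\cap K(M)$, so they are killed by $m$ and by $d$. Since $Q$ has two generators and a commutator of order $d$, we get $Q=\gen g\times\gen u$, where $u$ has order $d$ and $[g,u]=\exp(2\pi i/d)$. Hence $K(M)\cong(\ZZ/d)^2$, and $J=F/\gen u$ is principally polarized. Under $J\cong J^\vee$, the cover $F\to J$ with its generator $u$ corresponds to a point $\eta\in J^g$ of order $d$.

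Conversely, $(J,g,\eta)$ gives $F$, $u$ and the class of $M$, and a suitable $M$ exists by (C1). Up to translations in $F^g$, the bundle $M$ is determined by the character $[g,\cdot\,]$ of $F^g\cap K(M)$. Two characters which agree on $u$ differ by a power of $[u,\cdot\,]$, and this only changes the lift $g$. So we must count the triples $(J,g,\eta)$ up to deformation and $(g,\eta)\sim(g^k,k\eta)$, for $k$ prime to $m$. By \cite[Lemma 10.1.1]{BL}, $|M|$ has a fixed component exactly when $J$ is a polarized product and $\eta$ lies in one factor.

Suppose first that the general $J$ is a Jacobian. Then $g$ acts on a curve of genus $2$ with rational quotient. In the classical list of these actions, $J^g=0$ for $m=10$, and for $m=6$ with branching $(2,2,3,3)$. The other actions give nine families.
\begin{itemize}
\item $m=2$: all nonzero $\eta\in J[2]$ are equivalent. One family, $d=2$.
\item $m=3$: the curve is $y^3=(x-a_1)(x-a_2)(x-b_1)^2(x-b_2)^2$, and $\eta$ is equivalent to $a_1-a_2$ or to $a_1-b_1$. Two families, $d=3$.
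\item $m=4$: the curve is $y^2=x(x^2-a)(x^2-b)$, and $\eta$ is given by the pair $\{0,\infty\}$ or $\{\pm\sqrt a\}$. Two families, $d=2$.
\item $m=5$: here $J^g=\ZZ/5$, on which $\Aut(J,\Theta)=\mu_{10}$ acts by $\pm1$. The eigenvalues single out $g$. Two families, $d=5$.
\item $m=6$ with branching $(3,6,6)$, and $m=8$: here $J^g=\ZZ/3$, respectively $\ZZ/2$. One family each.
\end{itemize}

Suppose next that all deformations of $(J,g)$ are products. If $g=(\lambda_1,\lambda_2)$ is diagonal, this means $\lambda_1\lambda_2\ne1$. Both components of $\eta$ are nonzero. So, up to powers and order, $g$ is
\[(\omega,\omega),\quad(i,i),\quad(i,-1),\quad(\omega,-1)\quad\text{or}\quad(i,\omega),\]
with $d=3,2,2,6,6$. Otherwise $g(z_1,z_2)=(z_2,\lambda z_1)$ with $\lambda=-1,\omega$ or $i$. Then $(m,d)=(4,2)$, $(6,3)$ or $(8,2)$, and all deformations are indeed products. In these eight cases $\eta$ is unique up to automorphisms and monodromy.
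\end{proof}

\subsection{The remaining fibres}
Assume now that $F$ is bielliptic or that $G$ is not cyclic. Then $W$ is an orthogonal sum of two $G$-stable rational lines, and $F=(E_1\times E_2)/K$. The group $K$ acts faithfully on both factors, and by translations on $E_1$. Let $K_0\subset K$ be the subgroup of translations of the product, so that $F$ is Abelian if and only if $K=K_0$.

Let $\tilde Q$ be the group of lifts of $Q$, and $Q_j$ its image in $\Aut(E_j)$. The quotient $\tilde Q/K_0$ is Abelian. The bundle $M$ is given by $L_1\boxtimes L_2$, of bidegree $n$ with $n_1n_2=d|K|$, together with a lift of $K$ normalized by the lifts of $\tilde Q$. Subscripts will denote components. In particular,
\begin{equation}\label{cent}
[\gamma,k]_1[\gamma,k]_2=1\quad\text{whenever $\gamma\in\tilde Q$ commutes with $k\in K$.}
\end{equation}
As $H^0(M)$ is irreducible and has no fixed component, we also have:
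\begin{itemize}
\item[(R)] neither $H^0(L_j)$ is a sum of $Q_j$-stable lines.
\end{itemize}

We check condition (3) of Proposition \ref{red} in advance. If $F$ is Abelian, a fixed component would split $F$ equivariantly as a polarized product, so (3) holds as soon as $K\ne1$. In all the bielliptic cases below but one, $H^0(L_1)$ is the regular representation of $K$, and $K$ acts nontrivially on $|L_2|$. Then $H^0(M)$ is spanned by products $xy$, where $y$ runs through an eigenbasis of $H^0(L_2)$, and at least two sections $x$ with disjoint zeros occur. So (3) holds again.

\begin{lemma}
$\tilde Q$ is a $p$-group with $p=2$ or $3$, and $K\cong\ZZ/p$ or $(\ZZ/p)^2$. If $F$ is bielliptic, then $[K:K_0]=p$. If $F$ is Abelian, then $|K|=p$.
\end{lemma}
\begin{proof}
If $F$ is Abelian, then $G\supset\mu_p^2$ with $p=2$ or $3$, and $K$ is fixed by a rotation of order $p$ on each factor. If $F$ is bielliptic, let $p$ be the prime order of a rotation in $Q_1$. This rotation acts trivially on the cyclic group $K/K_0$, which therefore has order $p$. Then $K_0$ is fixed by a rotation of order $p$ on $E_2$. In both cases $K\subset(\ZZ/p)^2$, and each $Q_j$ contains a rotation of order $p$.

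Since $Q_j/K_0$ is Abelian, its translations form a $p$-group. So an element of $\tilde Q$ of prime order $\ell\ne p$ acts on each factor trivially or by a rotation.
\begin{itemize}
\item If it rotates only $E_j$, it centralizes $K_0$, which forces $K_0=1$. Then $Q_j$ is Abelian with a rotation of order $6$, hence cyclic, against (R).
\item If it rotates both factors, then $F$ is Abelian. Some element of $Q$ has eigenvalues of order $6$, hence a unique fixed point on $F$. Then $Q$ fixes this point, and all commutators are trivial.
\end{itemize}
So $\tilde Q$ is a $p$-group. If $K=1$, the $Q_j$ are Abelian and commutators have order dividing $p$. Then $n_1n_2=d=p$, against (R).

Finally let $F$ be Abelian with $|K|=p^2$. Then $p=2$, and $K$ is the graph of an isomorphism $E_1[2]\to E_2[2]$. By \eqref{cent}, $n_1\equiv n_2\bmod4$, so $4\mid n_j$ and $d\ge4$. Thus all involutions of $Q$ are squares, including those with linear part $-1$. So some $g\in Q$ has linear part $i$, and $G=\gen{i,\diag(1,-1)}$ because $G$ preserves $K$. As $g$ is one of two generators of $Q$, we get $d=4$ and $n=(4,4)$.

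Hence $F\cong E(i)^2$, and the other generator $r$ has the swap as linear part. With $g$ linear, we have $r^2\in\gen{(t,t)}$ and $M=M'\boxtimes M'$ with $\deg M'=2$. So $[g,r^2]=1$, contradicting $d=4$.
\end{proof}

\begin{proposition}\label{three}
For $p=3$ there is one family with $F$ Abelian, and there are five with $F$ bielliptic.
\end{proposition}
\begin{proof}
Here $G=\mu_3^2$. So $\tilde Q$ is generated by elements rotating both factors, and these have order $3$. Thus $Q=(\ZZ/3)^2$ and $d=3$. Choose the origin so that $g=(\omega z_1,\omega z_2)\in\tilde Q$. Note that $\mu_6$ acts simply transitively on $\Omega=E(\omega)[3]\setminus\gen\tau$.

\emph{$F$ Abelian.} Here $n=(3,3)$. Take $r=(\omega z_1+b_1,z_2+b_2)\in\tilde Q$, so that $u=(1-\omega)b\in K$. If $u=0$, then $g$ and $r$ have a common fixed point on $F$. So $b_j\in\Omega$, and $\tilde Q$ is unique. By (C1), the conditions $[r,u]=[g,u]=1$ determine $L_1$ and $L_2$. The three lifts of $K$ give the three values $1,\omega,\omega^2$ of $[g,r]$ on $M$. Exchanging the factors inverts this value, so there is one family.

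\emph{$F$ bielliptic, $|K|=3$.} Now $\tilde Q$ is Abelian and $n=(3,3)$. By (R), $Q_j=\gen{\omega,\tau}$ has a nontrivial commutator form. Let $k\in K$ have linear part $(1,\omega)$. By \eqref{cent}, the translations in $\tilde Q$ are trivial on $E_2$. So, up to signs, $\tilde Q$ is generated by $g$, $(\tau,1)$ and $k=(\tau,\tau\omega)$. The value $[g,k]_1=[g,k]_2^{-1}\in\{\omega,\omega^2\}$ is an invariant, and it determines $L_1$ and $L_2$. The lifts of $K$ are permuted by $(g_1,1)$. This gives two families.

\emph{$F$ bielliptic, $|K|=9$.} Let $k=(z_1+a,\omega z_2+b)\in K$. Then $a\in\Omega$, so the commutator $u$ of $g$ and $k$ generates $K_0$, and $b\in\Omega$. Take a translation in $\tilde Q\setminus K$. Its commutators with $k$ and $g$ lie in $K_0$, so it is $(\tau^{\pm1},1)$ modulo $K_0$. Hence $\tilde Q$ is unique.

Condition \eqref{cent} for $(\tau,1)$ and $k$ gives $n=(9,3)$. Then $[k,u]=[g,u]=1$ determine $L_2$ and $L_1$. Since $[k,u]_2=1$ and $[b,u_2]_2\ne1$, we get $[g,\tau]_1\ne1$, as required. The lift of $u$ must be the commutator of lifts of $g$ and $k$. This leaves the three lifts of $k$.

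These are inequivalent. Modulo $\tilde Q$, an automorphism normalizing $K$ and $\tilde Q$ has linear part $(\pm1,\pm1)$. Its effect on $k$ and $u$ shows that it is a translation $(v_1,v_2)$ with $v_2\in\gen\tau$, and its effect on $g$ shows that $3v_1=0$. Such a translation commutes with $k$ on $L_1\boxtimes L_2$. This gives three families.
\end{proof}

\begin{proposition}\label{twoab}
For $p=2$ and $\tilde Q$ Abelian there are four families with $F$ Abelian and $13$ with $F$ bielliptic.
\end{proposition}
\begin{proof}
Each $Q_j$ lies in $\gen{-1,E_j[2]}$ or in $\gen{i,t}$. So all commutators are $\pm1$, and $d=2$.

\emph{Let $K=\gen k$ have order $2$.} Then $n=(2,2)$. We classify the actions of $\tilde\Pi=\tilde Q\times_Q\Pi\cong K\times\ZZ^2$. By (R) and \eqref{cent}, the commutator forms of $L_1,L_2$ on $\tilde\Pi/2\tilde\Pi$ have radicals $\gen\alpha$ and $\gen{\alpha+k}$, where $\alpha,\beta$ lift an oriented basis of $\Pi$.

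Let $\chi_j\colon\tilde\Pi\to\mu_4$ be the linear part on $E_j$. It is nontrivial and $\chi_j(\alpha)=\pm1$. Moreover $\chi_1(k)=1$, while $\chi_2(k)=-1$ exactly when $F$ is bielliptic. By (C1) and (C2), any such $\chi_j$ occurs, and it determines the action on $(E_j,L_j)$ up to deformation. The two lifts of $K$ are exchanged by $Q_1$.

Write $\chi_j$ as the pair $(\chi_j(\alpha),\chi_j(\beta))$. The choice of $(\alpha,\beta)$ can be altered by
\[\alpha\mapsto\alpha+2\beta,\qquad\beta\mapsto\beta+\alpha,\qquad\beta\mapsto\beta+k,\qquad(\alpha,\beta)\mapsto(-\alpha,-\beta),\]
and these moves generate all changes. So $\chi_1$ is $(1,-1)$, $(-1,1)$ or $(1,i)$.

If $F$ is bielliptic, we may further take $\chi_2=(\pm1,1)$ or $(\pm1,i)$. The last two choices are equivalent exactly when $\chi_1$ has order $2$, since otherwise $\chi_1\chi_2(\alpha)$ is an invariant. This gives $3+3+4=10$ families.

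If $F$ is Abelian, then $\gen{\chi_1,\chi_2}$ is not cyclic, and the factors may be exchanged. This leaves the four pairs
\[\{(1,-1),(-1,1)\},\quad\{(-1,1),(-1,-1)\},\quad\{(1,i),(-1,1)\},\quad\{(1,i),(-1,i)\}.\]

\emph{Let $|K|=4$, with $K_0=\gen u$.} Then $Q_1=\gen{-1,E_1[2]}$. Let $N$ be the kernel of $\tilde Q\to Q_1$, so that $\tilde Q=\gen{K,N,g}$ with $g_1=-1$. On $L_2$ the group $N$ is orthogonal to $K$, but not to $\tilde Q$. Since $|Q_2|\le8$, this forces $1\ne N_2\subset K_2\ne Q_2$.

So $K$ is isotropic on $L_2$, hence on $L_1$, and $n=(4,2)$. Moreover $K$ contains an element $k$ acting as the involution of $|L_2|$. There are three possibilities.
\begin{itemize}
\item If $Q_2=\gen{-1,E_2[2]}$, then $Q=(\ZZ/2)^2$, and $N_2$ is $\gen{u_2}$ or $\gen{k_2u_2}$. Modulo $K$, the map $g_2$ is a translation outside $\gen{u_2}$.
\item If $Q_2=\gen{i,t}$, we may take $g_2=i$. Then $g^2\in N$, so $N_2=K_2$.
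\end{itemize}
In each case $L_2$ is determined, and $L_1$ is determined by $[g,k]_1=1$ and $[g,u]_1=-1$. The map $(g_1,1)$ changes the lift of $u$. The lift of $k$ selects an eigenspace of the translation $k_1$ on $H^0(L_1)$, and the two eigenspaces are exchanged by monodromy, exactly as in \S\ref{klein}. This gives three more families.
\end{proof}

\begin{proposition}\label{twonab}
For $p=2$ and $\tilde Q$ non-Abelian there are five families with $F$ Abelian and two with $F$ bielliptic.
\end{proposition}
\begin{proof}
The commutator subgroup is $K_0=\gen u$, and it acts faithfully on both factors. So an element is central if and only if one of its components is. Each $Q_j$ has a centre of index $4$, and is of one of two kinds.
\begin{itemize}
\item[(I)] $Q_j=\gen{\rho,v}$ on $E(i)$, with $\rho(z)=iz$ and $v(z)=z+\frac12$. The centre is $\gen{\rho^2,t}$, and $u_j=t$. The sign $c_j=[\rho,t]$ is arbitrary and determines $L_j$. Put $\epsilon_j=[v,t]=(-1)^{n_j/2}$. Since $(\rho v)^2=\rho^2t$, we have $[v,\rho^2]=c_j\epsilon_j$.
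\item[(II)] The linear parts are $\pm1$, and $Q_j$ contains a translation $w$ with $2w=u_j$. Then $4\mid n_j$, and the centre is $Q_j\cap E_j[2]$.
\end{itemize}

\emph{$F$ Abelian.} Kind (II) does not occur. Otherwise an element with linear part $-1$ would be a non-central involution, hence one of two generators of $Q$. This would give $d=2$ and $n=(2,2)$. So $G$ is $\gen{i,\diag(-1,1)}$ or $\mu_4^2$.

In the first case $\tilde Q$ is generated by $\alpha=(\rho,\rho)$ and $\beta=(\rho^2v,v)$, up to conjugation. As $\beta^2=1$, we have $d=2$ and $n=(2,2)$. Condition \eqref{cent} reads $c_1=c_2$, and exactly one lift of $u$ gives $[\alpha,\beta]=-1$ on $M$. The sign $c_1$ is an invariant, so there are two families.

In the second case the generators are $\alpha=(\rho,v)$ and $\beta=(v,\rho)$, and $Q=(\ZZ/4)^2$. Up to order, $n=(2,2)$ or $(2,4)$. Condition \eqref{cent} reads $c_1=\epsilon_2$ and $c_2=\epsilon_1$. Then $[\alpha,\beta]^2=[\alpha^2,\beta]=\epsilon_1\epsilon_2$, and the two lifts of $u$ give opposite values of $[\alpha,\beta]$.
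\begin{itemize}
\item For $n=(2,4)$ the values $\pm i$ give two families, with $d=4$.
\item For $n=(2,2)$ only the value $-1$ is allowed. The two $\SL_2(\ZZ)$-classes of generating pairs, $(\alpha,\beta)$ and $(\beta,\alpha)$, are exchanged by swapping the factors. This gives one family.
\end{itemize}

\emph{$F$ bielliptic, $Q_1$ of kind (I).} Write $K=\gen{k,u}$ with $k_1=v$, and take $\alpha$ with $\alpha_1=\rho$. The kernel of $\tilde Q\to Q_1$ is central of exponent $2$. So $Q=\gen\alpha\times\gen\beta$ with $\beta=(1,\beta_2)$ of order $2$. Thus $d=2$ and $\{n_1,n_2\}=\{2,4\}$.

If $Q_2$ were of kind (I), we would get $[k,u]=\epsilon_1\epsilon_2=-1$. So it is of kind (II) and $n=(2,4)$. We may assume $k_2=-1$ and $\alpha_2=w$. Condition \eqref{cent} gives $[k,u]_2=-1$, $[k,\beta]_2=1$ and $c_1=1$. Hence $\beta_2\ne u_2$, both $L_j$ are determined, and $[\alpha,\beta]=-1$. The lift of $u$ is the commutator of lifts of $\alpha$ and $k$, and $(1,u_2)$ exchanges the two lifts of $k$. So there is one deformation class.

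This is the exceptional case for condition (3). The two $\beta$-eigenvectors of $H^0(M)$ define distinct fibre products $E_1\times_{\PP^1}E_2$, with $E_1\to\PP^1$ of degree $2$. They are irreducible when $E_2$ is not isogenous to $E_1$. So (3) holds.

\emph{$F$ bielliptic, $Q_1$ of kind (II).} Now $K$ is central, so $Q_2$ is of kind (I), with centre $K_2$. The group $Q$ is generated by $\alpha=(w,\alpha_2)$ and $\beta=(-1,\beta_2)$, and $d\le4$. By \eqref{cent}, $[\alpha,u]_2=1$.

If $\alpha_2$ had order $4$, it would therefore be orthogonal to $K_2$. Then $w$ would be orthogonal to $E_1[2]$, so that $8\mid n_1$ and $d=4$. But $\beta$ or $\alpha\beta$ would be an involution, a contradiction.

So we may take $\alpha_2=v$, $\beta_2=\rho$ and $k_2=\rho^2$. Condition \eqref{cent} gives $\epsilon_2=1$, so $n=(4,4)$ and $d=4$. It also gives $c_2=[w,k_1]_1=-1$, and it determines $L_1$. Then $[\alpha,\beta^2]=-1$, as required. The maps $(\alpha_1,1)$ and $(\beta_1,1)$ normalize $\tilde Q$ and permute the four lifts of $K$ transitively. This gives one family.
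\end{proof}

\section{Proof of the main theorems}

\begin{proof}[Proof of Main Theorem 2]
Let $S'$ be homotopically equivalent to $S$. It has Euler number $6$ and signature $\pm2$. So $K_{S'}^2>0$, the surface $S'$ is projective, and $\chi(\sO_{S'})\ge1$. Let $\hat S\to S'$ be the $G$-cover with fundamental group $\Lambda$, and $a\colon\hat S\to A'$ its Albanese map. By Bieberbach's theorem, the actions of $G$ on $A$ and $A'$ are real affinely conjugate. The class $a_*[\hat S]$ corresponds to $\pm[D]$. So it equals $\delta Z$, where $Z=a(\hat S)$ is an irreducible invariant ample divisor, and $\delta^3\chi(\sO_{A'}(Z))=|G|$.

We claim that $\delta=1$. If $G$ acts freely on $A$, this holds because $|G|$ divides $\chi(\sO_{A'}(Z))$. Otherwise, by Sections \ref{s3} and \ref{s4}, $\delta>1$ requires $|G|=8$, $16$ or $27$. In each of these cases some element of $G$ has a fixed lattice of rank $2$ on which $e$ has degree $\delta$. This lattice defines an elliptic curve in $A'$, contradicting Lemma \ref{irr}.

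By Lemma \ref{rdp}, $Z$ has at most rational double points, and so $\chi(\sO_{S'})=1$ and $K_{S'}^2=6$. The group $G$ acts freely on $Z$, since an automorphism of a tree of rational curves has a fixed point. Hence $S'$ is the minimal resolution of $Z/G$, and is an AIT surface.

In the free case $c$ is Poincar\'e dual to the class of the surface in $H_4(A/G,\ZZ)=H_4(\Gamma,\ZZ)$. In the other cases, Sections \ref{s3} and \ref{s4} show that $(\Gamma,e)$ determines the type. So $S'$ has type $(\Gamma,\pm c)$, and $(\Gamma,-c)$ is the type of the complex conjugate of $S$.
\end{proof}

\begin{proof}[Proof of Main Theorem 1]
Sections \ref{s2}--\ref{s4} give the $17$ regular families. Propositions \ref{cyc}, \ref{three}, \ref{twoab} and \ref{twonab} give $17+6+17+7=47$ families with $q=1$, and Section \ref{s5} also gives the five with $q\ge2$. This proves (1) and (4). The dimensions in the tables follow from Proposition \ref{fam} and Lemma \ref{char}.

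By Main Theorem 2, every deformation of an AIT surface is an AIT surface. The relative Albanese map of the $G$-covers shows that the type is constant in a deformation. So each family is a union of connected components of the moduli space, and (2) follows from Proposition \ref{fam}.

For $G=\ZZ/7$ we have $\Gamma=\ZZ[\zeta_7]\rtimes\ZZ/7$, with Abelianization $(\ZZ/7)^2$. For the exponents $\{1,2,4\}$ we have $G\subset\SL(V)$ and $(\Sym^2V)^G=0$, so this family is a point. This proves (3).
\end{proof}

\appendix
\section{Tables}

\begin{table}[!h]
\begin{tabular}{c|c|c|l}
$G$ & families & dimension & known families\\ \hline
$(\ZZ/2)^2$ & 3 & 3 & $\mathcal S_3$, $\mathcal S_4$\\
$D_4$ & 3 & 2 &\\
$(\ZZ/2)^3$ & 2 & 4 & $\mathcal S_1$, $\mathcal S_2$ (Burniat)\\
$\ZZ/4\times\ZZ/2$ & 1 & 3 &\\
$(\ZZ/2)^2\rtimes\ZZ/4$ & 2 & 2 &\\
$\ZZ/9$ & 1 & 1 &\\
$(\ZZ/3)^2$ & 1 & 1 &\\
$(\ZZ/3)^3$ & 1 & 1 & Kulikov\\
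$\ZZ/9\rtimes\ZZ/3$ & 1 & 1 &\\
$\ZZ/7$ & 2 & 0 and 1 &
\end{tabular}
\medskip
\caption{The $17$ families with $p_g=q=0$.}\label{t0}
\end{table}

\begin{table}[!h]
\begin{tabular}{c|l|l}
$G$ & $F$ Abelian & $F$ bielliptic\\ \hline
$\ZZ/2$ & $(3,4)$ &\\
$\ZZ/3$ & $(4,2)^2$, $(4,1)$ &\\
$\ZZ/4$ & $(3,2)^4$, $(3,1)$ & $(3,2)^2$, $(5,2)$\\
$\ZZ/5$ & $(6,1)^2$ &\\
$\ZZ/6$ & $(4,1)^2$, $(7,2)$ &\\
$\ZZ/8$ & $(3,1)^2$ &\\
$\ZZ/12$ & $(7,1)$ &\\
$(\ZZ/2)^2$ & $(3,3)^2$ & $(3,3)^6$\\
$\ZZ/4\times\ZZ/2$ & $(3,2)$, $(3,1)^3$ & $(3,2)^4$, $(3,1)^2$\\
$(\ZZ/3)^2$ & $(4,1)$ & $(4,1)^5$\\
$(\ZZ/4)^2$ & $(3,1)$, $(5,1)^2$ &
\end{tabular}
\medskip
\caption{The $47$ families with $p_g=q=1$. An entry $(g,m)^k$ stands for $k$ families of dimension $m$ with Albanese fibres of genus $g$. The first row is the Sicilian family, and $\mathcal S_5,\dots,\mathcal S_{10}$ are six of the eight families with $G=(\ZZ/2)^2$.}\label{t1}
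\end{table}

\end{document}
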